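\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\fim}{\hfill\rule{2mm}{2mm}}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\fim\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A single fixed point equation for the \textit{continuum} of positive solutions of strongly singular non-local problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Santos, Santos and Mishra on the existence of an unbounded \textit{continuum} of positive solutions for a non-autonomous, non-local $p$-Laplacian problem whose reaction term may be arbitrarily singular. We write the singular problem itself as a fixed point equation for a compact map defined on all of $[0,\infty)\times C(\overline{\Omega})$. The theorem then follows from one application of the classical continuation theorem, with no limit of approximate \textit{continua}.
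\end{abstract}

\noindent{\it\footnotesize 2020 Mathematics Subject Classification:} {\scriptsize 35J75, 35J92, 35B32, 47H11}\\
{\it\footnotesize Key words:} {\scriptsize Strong singularities, Non-local problems, Global continuation, Picone's inequality.}

\section{Introduction}

This paper is about the global structure of the solution set of
$$
(P)\quad\left\{
\begin{array}{l}
-A\Big(x,\displaystyle\int_\Omega u^\gamma dx\Big)\Delta_pu=\lambda f(x,u)~\mbox{ in }\Omega,\\[2mm]
u>0~\mbox{ in }\Omega,\quad u=0~\mbox{ on }\partial\Omega.
\end{array}\right.
$$
Here $\Omega\subset\mathbb{R}^N$, $N\geq2$, is a bounded domain with smooth boundary, $1<p<\infty$, $\Delta_pu=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$ and $\lambda>0$. The function $f:\overline\Omega\times(0,\infty)\to(0,\infty)$ is continuous. It need not be monotone, and it may blow up at any rate as $u\to0^+$.

\textit{Continua} of solutions for singular equations go back to Crandall, Rabinowitz and Tartar \cite{CRT}, who treated local semilinear problems; see \cite{GMM} for local problems with the $p$-Laplacian. On the non-local side, Figueiredo-Sousa, Morales-Rodrigo and Su\'arez \cite{FMS} studied $(P)$ for $p=2$ and a sublinear power. Santos and Santos \cite{SS} allowed strong singularities when the non-local coefficient does not depend on $x$ and $f(x,t)/t^{p-1}$ is monotone. The general result, Theorem \ref{T1} below, is due to Santos, Santos and Mishra \cite[Theorem 1.1]{SSM}.

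Their proof, the only one we know in this generality, is indirect, because $f(x,v)$ is not an admissible datum for $(-\Delta_p)^{-1}$. It first constructs a \textit{continuum} for each regularized nonlinearity $f(x,u+\epsilon)$, with upper and lower barriers that are uniform in $\epsilon$. It then passes to the limit by local energy estimates, a diagonal process and almost everywhere convergence of gradients. A second compactness argument, for the singular solutions, and a separation lemma from topology recover a connected set. Limits of approximate \textit{continua} are also the method of the later work \cite{SGS}. Our purpose is to show that a direct approach is available.

Solutions of strongly singular problems may have infinite energy \cite{LM}, so we use the notions of \cite{SSM}.

\begin{definition}\label{D1}
A non-negative function $u$ satisfies $u=0$ on $\partial\Omega$ when $(u-\epsilon)^+\in W^{1,p}_0(\Omega)$ for all $\epsilon>0$.
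\end{definition}

\begin{definition}\label{D2}
A solution of $(P)$ is a function $u\in W^{1,p}_{\mathrm{loc}}(\Omega)$ that has a positive lower bound on each compact subset of $\Omega$, vanishes on $\partial\Omega$ in the sense of Definition \ref{D1}, and satisfies $u^\gamma\in L^1(\Omega)$ and
$$
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx=\lambda\int_\Omega\frac{f(x,u)}{A\big(x,\int_\Omega u^\gamma\big)}\,\varphi\,dx\quad\mbox{for all }\varphi\in C_c^\infty(\Omega).
$$
\end{definition}

The hypotheses are the following.
\begin{itemize}
\item[$(A_0)$] $A$ is continuous and positive on $\overline\Omega\times[0,\infty)$.
\item[$(f_0)$] $f(x,t)/t^{p-1}\to\infty$ as $t\to0^+$, uniformly in $\overline\Omega$.
\item[$(f_\infty)$] $f(x,t)/t^{p-1}\to0$ as $t\to\infty$, uniformly in $\overline\Omega$.
\end{itemize}

A \textit{continuum} of positive solutions emanating from $(0,0)$ is a closed connected set $\Sigma\subset\mathbb{R}\times C(\overline\Omega)$ that contains $(0,0)$ and whose other points are pairs $(\lambda,u)$ with $\lambda>0$ and $u$ a solution of $(P)$. As in \cite{SSM}, the point $(0,0)$ is left out when forming the projection $Proj_{\mathbb{R}}\Sigma$ on the $\lambda$-axis.

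\begin{theorem}\label{T1}
Let $\gamma\geq0$ and assume $(A_0)$ and $(f_0)$. Then $(P)$ has an unbounded continuum $\Sigma\subset\mathbb{R}\times C(\overline\Omega)$ of positive solutions emanating from $(0,0)$. If moreover $(f_\infty)$ holds and $A\geq a_0$ for a constant $a_0>0$, then $Proj_{\mathbb{R}}\Sigma=(0,\infty)$.
\end{theorem}

In \cite{SSM} it is also assumed that $p<N$, which we do not need. Our proof rests on two observations.
\begin{itemize}
\item[$i)$] \emph{The singularity can be factored out.} One can always write $f(x,t)=q(x,t)g(t)$, with $q$ continuous up to $t=0$ and $g$ non-increasing. We freeze the unknown in $q$ and in $A$, but not in $g$. The solution operator of $-\Delta_pu=h(x)g(u)$ is compact however singular $g$ is, since it lies within distance $\epsilon$ of its $\epsilon$-regularization.
\item[$ii)$] \emph{The trivial solution can be removed without changing the problem.} The factorization makes $u=0$ a fixed point for every $\lambda$. We add to $h$ a non-negative number which equals $\lambda$ at $u=0$ and which, by Picone's inequality, is zero at every fixed point. This is the only use of $(f_0)$, and it replaces the lower barrier.
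\end{itemize}
In this way the uniform barriers, the energy estimates, the two compactness arguments for solutions and the separation lemma all become unnecessary.

Several ingredients have a history. The two-sided comparison (\ref{sandwich}) for non-increasing nonlinearities comes from \cite{CRT}. Keeping a monotone singular term inside the solution operator is a known device when the nonlinearity is the \emph{sum} of a negative power and a regular term; see \cite{DKS} and, closest to the present use, Adimurthi, Giacomoni and Santra \cite{AGS}. Monotone majorants of non-monotone singular terms appear, for instance, in \cite{GMAM}. Lemma \ref{L2} is the argument of Allegretto and Huang \cite{AH}, and the term added in $ii)$ is a relative of the forcing terms used to compute the degree near zero, as in \cite{AmH}. What we contribute is the fixed point map (\ref{H}), which combines $i)$ and $ii)$.

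The whole proof is in Section 2. We use the following notation.
\begin{itemize}
\item $X=C(\overline\Omega)$ with the norm $\|\cdot\|_\infty$, and $X_+=\{h\in X:h\geq0\}$.
\item A map is \emph{compact} if it is continuous and sends bounded sets to relatively compact sets.
\item $e\in C^1(\overline\Omega)$ is the solution of $-\Delta_pe=1$ in $\Omega$, $e=0$ on $\partial\Omega$.
\item Equations and inequalities for $\Delta_p$ are meant in the sense of distributions.
\end{itemize}

\section{Proof of Theorem \ref{T1}}

We quote two classical results, neither of which involves singular equations. The first is the Leray--Schauder continuation theorem, in the form given by Rabinowitz \cite[Theorem 3.2]{R}.

\begin{thmlet}\label{TA}
Let $E$ be a real Banach space and let $T:[0,\infty)\times E\to E$ be compact, with $T(0,\cdot)=0$. Then the connected component of $\{(\lambda,u):u=T(\lambda,u)\}$ that contains $(0,0)$ is unbounded.
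\end{thmlet}

The second collects the regularity estimates \cite{D,L,To} and the strong maximum principle \cite{V} for bounded data.

\begin{thmlet}\label{TB}
Let $L>0$.
\begin{itemize}
\item[$a)$] The functions $w\in W_0^{1,p}(\Omega)$ with $|\Delta_pw|\leq L$ form a bounded subset of $C^{1,\alpha}(\overline\Omega)$, for some $\alpha\in(0,1)$.
\item[$b)$] If $V\subset\subset U\subset\Omega$ are open, the functions $w\in W^{1,p}(U)$ with $|w|\leq L$ and $|\Delta_pw|\leq L$ in $U$ are bounded in $C^{1,\alpha}(\overline V)$, for some $\alpha\in(0,1)$.
\item[$c)$] If $w$ is as in $a)$ and $0\leq-\Delta_pw\not\equiv0$, then $w>0$ in $\Omega$.
\end{itemize}
\end{thmlet}

We also use weak comparison, in the following form. If $v,w\in C^1(\overline\Omega)$ have bounded $p$-Laplacians and $v\leq w$ on $\partial\Omega$, then
\begin{equation}\label{comp}
-\Delta_pv\leq-\Delta_pw~\mbox{ a.e. on }[v>w]\quad\Longrightarrow\quad v\leq w~\mbox{ in }\Omega.
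\end{equation}
Indeed, testing with $(v-w)^+\in W_0^{1,p}(\Omega)$ and using the strict monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$ gives $\nabla(v-w)^+=0$.

Our first lemma provides the solution operator.

\begin{lemma}\label{L1}
Let $g:(0,\infty)\to(0,\infty)$ be continuous and non-increasing. There is a compact map $S:X_+\to X$, with $S(0)=0$ and
\begin{equation}\label{bound}
0\leq S(h)\leq1+\big(g(1)\|h\|_\infty\big)^{\frac1{p-1}}e,
\end{equation}
such that, for $h\neq0$, the function $u=S(h)$ belongs to $C^1(\Omega)$ and satisfies
$$
-\Delta_pu=h(x)g(u)~\mbox{ in }\Omega,\qquad u>0~\mbox{ in }\Omega,\qquad u|_{\partial\Omega}=0.
$$
\end{lemma}

\begin{proof}
Let $0<\epsilon\leq1$ and $h\in X_+$. The function $s\mapsto g(s^++\epsilon)$ is bounded, continuous and non-increasing. Hence
$$
w\mapsto\frac1p\int_\Omega|\nabla w|^pdx-\int_\Omega h(x)\int_0^{w(x)}g(s^++\epsilon)\,ds\,dx
$$
is a coercive, strictly convex $C^1$ functional on $W_0^{1,p}(\Omega)$, and the problem
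\begin{equation}\label{reg}
-\Delta_pw=h(x)g(w^++\epsilon),\qquad w\in W_0^{1,p}(\Omega),
\end{equation}
has exactly one solution $u_\epsilon=S_\epsilon(h)$. The right-hand side lies between $0$ and $g(\epsilon)\|h\|_\infty$. So, by Theorem \ref{TB}-$a)$, $S_\epsilon$ sends bounded sets to relatively compact subsets of $C^1(\overline\Omega)$, and by (\ref{comp})
\begin{equation}\label{bound2}
0\leq u_\epsilon\leq\big(g(\epsilon)\|h\|_\infty\big)^{\frac1{p-1}}e.
\end{equation}
If $h_n\to h$ in $X_+$, every $C^1(\overline\Omega)$-limit point of $S_\epsilon(h_n)$ solves (\ref{reg}) and therefore equals $S_\epsilon(h)$. Thus $S_\epsilon:X_+\to X$ is compact.

Now let $0<\eta<\epsilon$. On $[u_\epsilon>u_\eta]$ we have $g(u_\epsilon+\epsilon)\leq g(u_\eta+\eta)$, and on $[u_\eta>u_\epsilon+\epsilon]$ we have the opposite inequality. Applying (\ref{comp}) to the pairs $(u_\epsilon,u_\eta)$ and $(u_\eta,u_\epsilon+\epsilon)$ yields
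\begin{equation}\label{sandwich}
S_\epsilon(h)\leq S_\eta(h)\leq S_\epsilon(h)+\epsilon\qquad\mbox{for all }h\in X_+.
\end{equation}
Consequently, as $\epsilon\to0^+$, the maps $S_\epsilon$ converge uniformly on $X_+$ to a map $S:X_+\to X$ with $S_\epsilon\leq S\leq S_\epsilon+\epsilon$. Being a uniform limit of compact maps, $S$ is compact. The properties $S(0)=0$ and $S(h)|_{\partial\Omega}=0$ are inherited from $S_\epsilon$, and (\ref{bound}) follows from $S_1\leq S\leq S_1+1$ and (\ref{bound2}).

Finally, let $h\neq0$ and $u=S(h)$. By Theorem \ref{TB}-$c)$ and (\ref{sandwich}), we have $0<u_1\leq u_\epsilon\leq u$ in $\Omega$. Hence $0\leq-\Delta_pu_\epsilon\leq\|h\|_\infty\,g(u_1)$, and the last function is locally bounded in $\Omega$ and independent of $\epsilon$. By Theorem \ref{TB}-$b)$, $u_\epsilon\to u$ in $C^1_{\mathrm{loc}}(\Omega)$. Letting $\epsilon\to0^+$ in (\ref{reg}) gives $-\Delta_pu=h(x)g(u)$.
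\end{proof}

From now on we fix a function $0\leq\psi\in C_c^\infty(\Omega)$ with $\int_\Omega\psi^pdx=1$, and we put $\Lambda=\int_\Omega|\nabla\psi|^pdx$.

\begin{lemma}\label{L2}
If $u\in C^1(\Omega)$ is positive and $-\Delta_pu\geq\mu u^{p-1}$ in $\Omega$ for a constant $\mu$, then $\mu\leq\Lambda$.
\end{lemma}

\begin{proof}
We test with $\psi^p/u^{p-1}\in C_c^1(\Omega)$ and write $z=\psi|\nabla u|/u$. By Young's inequality,
$$
\mu\leq\int_\Omega\big(p\,z^{p-1}|\nabla\psi|-(p-1)z^p\big)dx\leq\int_\Omega|\nabla\psi|^pdx=\Lambda.
$$
\end{proof}

\noindent\textit{\textbf{Proof of Theorem \ref{T1}, concluded.}}
Define
$$
g(t)=1+\frac1t\max\big\{f(x,s):x\in\overline\Omega,~\min\{t,1\}\leq s\leq1\big\},\qquad t>0.
$$
This function is continuous and non-increasing. Let $S$ be the map that Lemma \ref{L1} associates with it, and set
$$
q(x,t)=\frac{f(x,t)}{g(t)},\quad r(x,t)=\frac{t^{p-1}}{f(x,t)}\quad\mbox{for }t>0,\qquad q(x,0)=r(x,0)=0.
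$$
Both functions are continuous on $\overline\Omega\times[0,\infty)$. For $q$ this holds because $0\leq q(x,t)\leq t$ when $t\leq1$, and for $r$ it is hypothesis $(f_0)$. For $v\in X$ and $\lambda\geq0$, put
$$
A_v(x)=A\Big(x,\int_\Omega|v|^\gamma\Big),\qquad\omega(v)=\max_{x\in\overline\Omega}A_v(x)\,r(x,|v(x)|),
$$
where the integral means $|\Omega|$ if $\gamma=0$, and
\begin{equation}\label{H}
H(\lambda,v)=\frac{\lambda\,q(\cdot,|v|)}{A_v}+\big(\lambda-\Lambda\,\omega(v)\big)^+,\qquad T(\lambda,v)=S\big(H(\lambda,v)\big).
\end{equation}

Since $\gamma\geq0$, the functional $v\mapsto\int_\Omega|v|^\gamma$ is continuous on $X$ and bounded on bounded sets. On compact subsets of $\overline\Omega\times[0,\infty)$, the functions $q$, $r$, $A$ and $1/A$ are bounded and uniformly continuous. Therefore $H:[0,\infty)\times X\to X_+$ is continuous and bounded on bounded sets, and so $T$ is compact. Also, $T(0,v)=S(0)=0$. By Theorem \ref{TA}, the component $\Sigma$ of the closed set $\{(\lambda,u):u=T(\lambda,u)\}$ that contains $(0,0)$ is an unbounded \textit{continuum}. It remains to check two claims.

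\medskip
\noindent\textit{Claim 1: If $(\lambda,u)\in\Sigma\setminus\{(0,0)\}$, then $\lambda>0$, $\big(\lambda-\Lambda\omega(u)\big)^+=0$ and $u$ solves $(P)$.}

\smallskip
\noindent\textit{Claim 2: If $(f_\infty)$ holds and $A\geq a_0>0$, then $\Sigma\cap([0,L]\times X)$ is bounded for every $L>0$.}

\medskip
\noindent\textit{Proof of Claim 1.}
We have $\lambda>0$ because $T(0,\cdot)=0$. Moreover $H(\lambda,u)\neq0$: otherwise $u=S(0)=0$, whereas $H(\lambda,0)\equiv\lambda$. By Lemma \ref{L1}, the function $u\in C^1(\Omega)\cap C(\overline\Omega)$ is positive in $\Omega$, is zero on $\partial\Omega$, and satisfies
\begin{equation}\label{eq}
-\Delta_pu=\frac{\lambda f(x,u)}{A_u(x)}+\big(\lambda-\Lambda\omega(u)\big)^+g(u)\quad\mbox{in }\Omega.
\end{equation}
By the definition of $\omega$, we have $\omega(u)>0$ and $f(x,u)/A_u\geq u^{p-1}/\omega(u)$. Hence
$$
-\Delta_pu\geq\frac{\lambda}{\omega(u)}\,u^{p-1}\quad\mbox{in }\Omega,
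$$
and Lemma \ref{L2} gives $\lambda\leq\Lambda\omega(u)$. So the last term of (\ref{eq}) vanishes, and (\ref{eq}) is the equation in $(P)$.

For each $\epsilon>0$, the function $(u-\epsilon)^+$ is Lipschitz with compact support in $\Omega$, so it lies in $W_0^{1,p}(\Omega)$. The other requirements of Definition \ref{D2} hold because $u\in C^1(\Omega)$ is positive and bounded.

\medskip
\noindent\textit{Proof of Claim 2.}
Let $\sigma>0$. Since $q$ is continuous on $\overline\Omega\times[0,\infty)$ and $q\leq f$, hypothesis $(f_\infty)$ gives a constant $C_\sigma$ with $q(x,t)\leq C_\sigma+\sigma t^{p-1}$ for all $x\in\overline\Omega$ and $t\geq0$. Let $(\lambda,u)\in\Sigma$ with $\lambda\leq L$. By Claim 1, $H(\lambda,u)=\lambda q(\cdot,u)/A_u$, so (\ref{bound}) yields
$$
\|u\|_\infty\leq1+\Big(\frac{g(1)L}{a_0}\big(C_\sigma+\sigma\|u\|_\infty^{p-1}\big)\Big)^{\frac1{p-1}}\|e\|_\infty.
$$
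If $\|u\|_\infty\to\infty$ along a sequence of such pairs, dividing by $\|u\|_\infty$ would give $1\leq(g(1)L\sigma/a_0)^{1/(p-1)}\|e\|_\infty$. This is false for $\sigma$ small.

\medskip
Claim 1 proves the first assertion of the theorem. Under the additional hypotheses, Claim 2 and the unboundedness of $\Sigma$ show that $\lambda$ is unbounded on $\Sigma$. Since $\Sigma$ is connected and contains $(0,0)$, every $\lambda>0$ is attained. Thus $Proj_{\mathbb{R}}\Sigma=(0,\infty)$.
\fim

\begin{remark}\rm
Although the proof does not need it, the fixed point equation is equivalent to $(P)$ in $C(\overline\Omega)$. Let $u\in C(\overline\Omega)$ solve $(P)$ for some $\lambda>0$. Then $u|_{\partial\Omega}=0$, since each $(u-\epsilon)^+$ has zero trace, and $u\in C^1(\Omega)$ by Theorem \ref{TB}-$b)$. Lemma \ref{L2} gives $\lambda\leq\Lambda\omega(u)$ as before. So $u$ and $w=T(\lambda,u)$ both solve $-\Delta_pv=H(\lambda,u)g(v)$. For $k>0$, testing the difference of the two equations with the compactly supported functions $(u-w-k)^+$ and $(w-u-k)^+$ gives $|u-w|\leq k$. Hence $u=T(\lambda,u)$.
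\end{remark}

\begin{thebibliography}{99}

\bibitem{AGS} Adimurthi, J. Giacomoni and S. Santra, \textit{Positive solutions to a fractional equation with singular nonlinearity}, J. Differential Equations 265 (2018), 1191--1226; arXiv:1706.01965.

\bibitem{AH} W. Allegretto and Y. X. Huang, \textit{A Picone's identity for the $p$-Laplacian and applications}, Nonlinear Anal. 32 (1998), 819--830.

\bibitem{AmH} A. Ambrosetti and P. Hess, \textit{Positive solutions of asymptotically linear elliptic eigenvalue problems}, J. Math. Anal. Appl. 73 (1980), 411--422.

\bibitem{CRT} M. G. Crandall, P. H. Rabinowitz and L. Tartar, \textit{On a Dirichlet problem with a singular nonlinearity}, Comm. Partial Differential Equations 2 (1977), 193--222.

\bibitem{DKS} R. Dhanya, E. Ko and R. Shivaji, \textit{A three solution theorem for singular nonlinear elliptic boundary value problems}, J. Math. Anal. Appl. 424 (2015), 598--612.

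\bibitem{D} E. DiBenedetto, \textit{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{FMS} T. S. Figueiredo-Sousa, C. Morales-Rodrigo and A. Su\'arez, \textit{A non-local non-autonomous diffusion problem: linear and sublinear cases}, Z. Angew. Math. Phys. 68 (2017).

\bibitem{GMAM} D. Giachetti, P. J. Mart\'inez-Aparicio and F. Murat, \textit{Definition, existence, stability and uniqueness of the solution to a semilinear elliptic problem with a strong singularity at $u=0$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 18 (2018), 1395--1442.

\bibitem{GMM} J. V. Gon\c{c}alves, M. R. Marcial and O. H. Miyagaki, \textit{Topological structure of the solution set of singular equations with sign changing terms under Dirichlet boundary condition}, Topol. Methods Nonlinear Anal. 47 (2016), 73--89.

\bibitem{LM} A. C. Lazer and P. J. McKenna, \textit{On a singular nonlinear elliptic boundary-value problem}, Proc. Amer. Math. Soc. 111 (1991), 721--730.

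\bibitem{L} G. M. Lieberman, \textit{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{R} P. H. Rabinowitz, \textit{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.

\bibitem{SGS} C. A. Santos, J. Giacomoni and L. Santos, \textit{Multiplicity for a strongly singular quasilinear problem via bifurcation theory}, arXiv:2103.07741.

\bibitem{SS} C. A. Santos and L. Santos, \textit{How to break the uniqueness of $W^{1,p}_{loc}(\Omega)$-solutions for very singular elliptic problems by non-local terms}, Z. Angew. Math. Phys. 69 (2018); arXiv:1805.10542.

\bibitem{SSM} C. A. Santos, L. Santos and P. K. Mishra, \textit{Continuums of positive solutions for classes of non-autonomous and non-local problems with strong singular term}, arXiv:1811.05051.

\bibitem{To} P. Tolksdorf, \textit{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

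\bibitem{V} J. L. V\'azquez, \textit{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. 12 (1984), 191--202.

\end{thebibliography}

\end{document}
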